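\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\g}{\mathfrak g}
\newcommand{\hg}{\mathfrak h}
\newcommand{\cg}{\mathfrak c}
\newcommand{\dg}{\mathfrak d}
\newcommand{\Ag}{\mathfrak A}
\newcommand{\Hv}{\vec{\mathfrak H}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}

\begin{document}

\title[Bryant's correspondence beyond integrability]
{Bryant's correspondence beyond integrability and simple connectivity}
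\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A connection $A$ and an admissible tensorial 1-form $\alpha$ on a
principal $H$-bundle $P\to M$ define an almost complex structure $J$ on
$P$. When $J$ is integrable and the metric of $M$ comes from an
$\Ad$-invariant form on $\hg$, Teleman showed that isotropic holomorphic
curves in $P$ correspond to surfaces of prescribed mean curvature in $M$.

We remove both assumptions and give a necessary and sufficient condition
for such a correspondence to exist, for any Lie group of dimension at
least 3 and any metric admitting space-like planes. For Teleman's metrics
the condition says that the Nijenhuis tensor of $J$ is totally
skew-symmetric. The new cases include minimal surfaces in all metric Lie
groups, and constant mean curvature surfaces in all simply connected
3-dimensional Riemannian ones.

For the bundles $\Gamma\backslash G\to\Gamma\backslash G/H$ associated
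with real forms, with Riemannian base, we also solve the non-abelian
period problem on open Riemann surfaces. Every holonomy occurs, and a
non-flat immersion can be deformed to one with a global holomorphic lift
if and only if it has a continuous lift.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $Y$ be a Riemann surface. A conformal immersion $Y\to\R^n$ is minimal
precisely when it is, locally, the real part of a null holomorphic curve
in $\C^n$. Bryant \cite{Br} found the same relation between CMC-1
surfaces in $\HH^3$ and null curves in $\SL(2,\C)$. Kokubu, Takahashi,
Umehara and Yamada \cite{KTUY} extended it to the symmetric spaces of
complex semisimple groups.

The most general statement of this kind known to us is due to Teleman.
Let $\pi:P\to M$ be a principal $H$-bundle with a connection $A$. Let
$\alpha$ be a tensorial 1-form of type $\Ad$ which is \emph{admissible},
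meaning that it identifies $T_M$ with $\Ad(P)$. These data give a
fibrewise Lie bracket $[\cdot,\cdot]_\alpha$ on $T_M$ and an almost
complex structure $J$ on $P$. Zentner \cite[Theorem 1.1]{Ze} proved that
$J$ is integrable exactly when
\begin{equation}\label{Z}
D_A\alpha=0,\qquad \Omega_A=\tfrac12[\alpha\wedge\alpha].
\end{equation}
A non-degenerate $\Ad_H$-invariant symmetric form $g$ on $\hg$ gives a
metric $g^\alpha_M$ on $M$ and a complex bilinear form $\omega$ on $T_P$.

\begin{thm}[{\cite[Theorem 4.1]{Te}}]\label{Tel}
Assume (\ref{Z}). Space-like $\omega$-isotropic holomorphic immersions
$Y\to P$ project to space-like conformal immersions
$\varphi:Y\to(M,g^\alpha_M)$ whose mean curvature vector is
$[u,v]_\alpha$, where $(u,v)$ is an oriented orthonormal basis of the
tangent plane. The local holomorphic lifts of any $\varphi$ with this
property are the parallel sections of a flat connection $B_\varphi$ on
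$\varphi^*P$. Hence a global lift exists if $Y$ is simply connected.
\end{thm}

There are three restrictions here: $J$ is integrable, the metric comes
from an invariant form, and global lifts are guaranteed only on simply
connected surfaces. This article deals with all three.

Our main result, Theorem \ref{main}, removes the first two. Let
$(\alpha,A)$ be any pair with $\alpha$ admissible, let $\dim M\geq 3$,
and let $m$ be any pseudo-Riemannian metric on $M$ admitting space-like
planes. Denote by $\nabla^0$ the torsion free part of the connection
induced by $A$ on $T_M$, and by $F$ the curvature of $A$, viewed as a
$T_M$-valued 2-form. We prove that a Bryant type correspondence exists
\emph{if and only if} $\nabla^0$ preserves the conformal class of $m$ and
$F+[\cdot,\cdot]_\alpha$ is totally skew-symmetric. Writing
$\nabla^0m=-2\vartheta\otimes m$, the mean curvature vector is then
\[
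\tfrac12\big(F(u,v)+[u,v]_\alpha\big)+(\vartheta^\sharp)^\perp .
\]
For $m=g^\alpha_M$ the criterion asks only that the Nijenhuis tensor of
$J$ be totally skew-symmetric, whereas Theorem \ref{Tel} asks that it
vanish. The study of curves for non-integrable $J$ was suggested in the
introduction of \cite{Ze}.

The metrics in Theorem \ref{Tel} are all locally symmetric. Theorem
\ref{main} applies also to minimal surfaces for left invariant metrics on
arbitrary Lie groups, and to surfaces of any constant mean curvature in
$\R^3$, $S^3$, $\HH^3$, $\HH^2\times\R$, $\mathrm{Nil}$, $\mathrm{Sol}$,
$\widetilde{\SL}(2,\R)$ and the Berger spheres. Every Lie group of
dimension at least 3 occurs as a structure group. In these new cases the
lifts are pseudo-holomorphic, so one should not expect formulae in terms
of holomorphic functions. The idea of writing a harmonic map type
equation as the flatness of a connection of the same shape as $B_\varphi$
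appears in the Poisson--Lie duality of Klim\v c\'\i k and \v Severa
\cite{KS}, from which we borrow the data of our last example.

Our second result concerns the third restriction. Let $H$ be a real form
of a complex Lie group $G$, let $g$ be positive definite, and consider
$\Gamma\backslash G\to\Gamma\backslash G/H$. Following \cite{Te}, a global
holomorphic lift of $\varphi$ is called a \emph{simple Weierstrass
representation}. Theorem \ref{fibration} states that, on any open Riemann
surface, the monodromy map of non-flat null curves in $G$ is a surjective
Serre fibration. Consequently the holonomy of $B_\varphi$ is arbitrary,
and a non-flat $\varphi$ can be deformed to an immersion with a simple
Weierstrass representation exactly when $\varphi^*P$ is trivial
(Corollary \ref{Oka}).

For $G=\C^n$ and trivial $\Gamma$ these global statements are due to
Alarc\'on--Forstneri\v c \cite{AF}, Forstneri\v c--L\'arusson \cite{FL}
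and Alarc\'on--L\'arusson \cite{AL}. We adapt their scheme, which combines
convex integration with period dominating sprays, to non-commutative
periods. For $\HH^3$, Pirola \cite{Pi} constructed certain CMC-1 surfaces
with prescribed monodromy by algebro-geometric methods. Alarc\'on and
Hidalgo \cite{AH} developed approximation theory for single-valued null
curves in $\SL(2,\C)$. They deduced a Runge theorem for CMC-1 immersions
of simply connected compact sets \cite[Corollary 1.3]{AH}, and left open
whether simple connectivity is needed. We obtain approximation of non-flat
immersions on connected Runge domains of any topology. We do not obtain
the properness and interpolation which their statement also contains.

Section \ref{prelim} fixes notation and lists the classical results we
use. In section \ref{lifts} we compute the obstruction to lifting a map
to $P$. The main theorem is stated and proved in section
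\ref{main-section}, and the global results in section \ref{global}.
Section \ref{examples} contains the examples.

\section{Preliminaries and conventions}\label{prelim}

\subsection{The tensors associated with an admissible pair}

Throughout, $M$ is connected and $n=\dim M=\dim H\geq3$. We write
$\theta$ for the connection form of $A$ and $V\subset T_P$ for the
vertical subbundle. We identify $\Ad(P)$ with $T_M$ by means of $\alpha$.
Then $A$ induces a linear connection $\nabla$ on $T_M$, whose torsion $T$
corresponds to $D_A\alpha$ (see the proof of \cite[Proposition 2.1]{Ze}).
The curvature of $A$ becomes a form $F\in A^2(M,T_M)$. Put
\[
\nabla^0=\nabla-\tfrac12T,\qquad
\Psi=\tfrac12\big(F+[\cdot,\cdot]_\alpha\big).
\]
The system (\ref{Z}) reads $T=0$, $F=[\cdot,\cdot]_\alpha$.

Let $m$ be a pseudo-Riemannian metric on $M$ which admits space-like
(that is, positive definite) planes, and let $\nabla^m$ be its
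Levi-Civita connection. The tensor
\[
S=\nabla^0-\nabla^m
\]
is symmetric, because both connections are torsion free. A form
$\Phi\in A^2(M,T_M)$ is \emph{totally skew} if $m(\Phi(u,v),w)$ is a
3-form, or equivalently if $\Phi(u,v)\perp u$ for all $u,v$. Tensors are
extended complex multilinearly when necessary.

\subsection{Surfaces with prescribed mean curvature}

Let $z=x+iy$ be a local coordinate on a Riemann surface $(Y,j)$. For a
smooth map $\varphi:Y\to M$ put
$\tau(\varphi)=\nabla^m_x\varphi_x+\nabla^m_y\varphi_y$. If $\varphi$ is a
space-like conformal immersion with mean curvature vector $\Hv_\varphi$,
then
\begin{equation}\label{tension}
\tau(\varphi)=2\,m(\varphi_x,\varphi_x)\,\Hv_\varphi .
\end{equation}
In particular $\tau(\varphi)$ is then a normal vector.

\begin{dfn}
A \emph{mean curvature law} is a smooth map $\cH$ which assigns to each
oriented space-like plane $\Pi\subset T_M$ a vector
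$\cH(\Pi)\in\Pi^\perp$. An \emph{$\cH$-immersion} is a space-like
conformal immersion $\varphi$ with $\Hv_\varphi=\cH(\varphi_*T_Y)$.
\end{dfn}

We need the following standard local existence statement.

\begin{lem}\label{existence}
For any law $\cH$, each oriented space-like plane $\Pi$ is tangent to an
$\cH$-immersion of a disc.
\end{lem}

\begin{proof}
Choose coordinates $(s,w)\in\R^2\times\R^{n-2}$ such that, at the origin,
$(\partial_{s_1},\partial_{s_2})$ is an oriented orthonormal basis of
$\Pi$. For a graph $w=w(s)$ with small 1-jet, the map
$(\dot s,\dot w)\mapsto\dot w-dw(\dot s)$ identifies the normal spaces
with $\R^{n-2}$. The equation $\Hv=\cH$ becomes
\[
a^{kl}(s,w,dw)\,\partial_k\partial_lw=b(s,w,dw),
\]
with smooth coefficients and $a^{kl}(0)=\delta^{kl}$. Substituting
$w(s)=\varepsilon\hat w(s/\varepsilon)$ gives
\[
a^{kl}(\varepsilon s,\varepsilon\hat w,d\hat w)\,\partial_k\partial_l\hat w
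=\varepsilon\, b(\varepsilon s,\varepsilon\hat w,d\hat w).
\]
Consider this equation for $C^{2,1/2}$ maps on the closed unit disc whose
1-jet vanishes at $0$. At the solution $(\varepsilon,\hat w)=(0,0)$ its
linearisation in $\hat w$ is the Laplacian. This has a bounded right
inverse: solve the Dirichlet problem and subtract an affine map. The
implicit function theorem gives solutions for small $\varepsilon>0$, which
are smooth in the interior by elliptic regularity. Endow the graph with
its induced conformal structure.
\end{proof}

\subsection{Function theory on open Riemann surfaces}

Let $Y$ be a connected open Riemann surface. A compact subset is
\emph{Runge} if its complement has no relatively compact component. By a
\emph{Runge domain} we mean a connected, smoothly bounded, compact domain
which is Runge. We use four classical facts; see \cite{Bi} for the second
and \cite{Fo} for the first and third.

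\begin{enumerate}
\item[(R1)] (Grauert) A holomorphic principal bundle on $Y$ with connected
complex structure group is holomorphically trivial.

\item[(R2)] (Bishop--Mergelyan) A continuous function on a Runge compact
set which is holomorphic in its interior is a uniform limit of holomorphic
functions on $Y$. By (R1) the same holds for sections of holomorphic
vector bundles.

\item[(R3)] (Oka--Grauert) A holomorphic map from a neighbourhood of a
Runge domain $K$ to a homogeneous space of a connected complex Lie group
is a uniform limit on $K$ of holomorphic maps defined on $Y$.

\item[(R4)] Any Runge domain $K_0$ starts an exhaustion
$K_0\Subset K_1\Subset\cdots$ of $Y$ by Runge domains, such that $K_{l+1}$
deformation retracts onto a Runge set $K_l\cup C_l$. Here $C_l$ is empty
or is a smooth embedded arc meeting $K_l$ only at its endpoints.
\end{enumerate}
To obtain (R4), refine any exhaustion by Runge domains, using that a Runge
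domain is obtained from a smaller one by attaching 1-handles only. It
follows that $\pi_1(Y)$ is a free group with $\pi_1(K_0)$ as a free
factor.

\section{Holomorphic lifts for an arbitrary admissible pair}\label{lifts}

\subsection{The almost complex structure and the isotropy condition}

The structure $J$ of \cite{Ze,Te} is characterised by
\[
\theta\circ J=\alpha,\qquad\alpha\circ J=-\theta .
\]
A map $f:Y\to P$ is called \emph{holomorphic} if $df\circ j=J\circ df$,
whether or not $J$ is integrable.

\begin{rem}\label{allJ}
Every $H$-invariant almost complex structure with $T_P=V\oplus JV$ arises
in this way. Indeed, take $A=JV$ and $\alpha=\theta\circ J$.
\end{rem}

For $\xi\in P$ let $g_\xi$ be the symmetric form on $\hg$ determined by
$g_\xi(\alpha X,\alpha X')=m(\pi_*X,\pi_*X')$ for $X,X'\in T_\xi P$. Put
$\eta=\theta-i\alpha$ and
\[
\omega(X,X')=g_\xi(\eta X,\eta X'),\qquad
\hat m(X,X')=g_\xi(\alpha X,\alpha X')+g_\xi(\theta X,\theta X').
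\]
Then $\omega$ is complex bilinear and $\hat m$ is pseudo-Hermitian. When
$m=g^\alpha_M$ we have $g_\xi=g$ for all $\xi$, and these are the tensors
used in \cite{Te}. On $P$, \emph{isotropic} refers to $\omega$ and
\emph{space-like} refers to $\hat m$.

The map $X\mapsto(u,v)=(\pi_*X,\pi_*JX)$ is an isomorphism
$T_\xi P\to (T_{\pi(\xi)}M)^2$, and
\begin{equation}\label{omega}
\omega(X,X)=-m(u-iv,u-iv),\qquad \hat m(X,X)=m(u,u)+m(v,v).
\end{equation}
Taking $X=f_x$ we obtain:

\begin{rem}\label{conformal}
A holomorphic map $f:Y\to P$ is a space-like isotropic immersion exactly
when $\pi\circ f$ is a space-like conformal immersion.
\end{rem}

\subsection{The obstruction to lifting}

Let $\varphi:Y\to M$ be smooth. The 1-form $d\varphi\circ j$ takes values
in $\varphi^*T_M=\Ad(\varphi^*P)$. As in \cite{Te}, consider the
connection
\[
B_\varphi=\varphi^*A+d\varphi\circ j
\]
on $\varphi^*P$.

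\begin{prop}\label{lifting}
The local holomorphic lifts of $\varphi$ are the local
$B_\varphi$-parallel sections of $\varphi^*P$. The connection $B_\varphi$
is flat if and only if
\begin{equation}\label{PDE}
\tau(\varphi)=2\Psi(\varphi_x,\varphi_y)
-S(\varphi_x,\varphi_x)-S(\varphi_y,\varphi_y).
\end{equation}
\end{prop}

\begin{proof}
A lift $f$ is holomorphic when $f^*\theta\circ j=f^*\alpha$ and
$f^*\alpha\circ j=-f^*\theta$. These two equations are equivalent, and the
second says that $f$ is parallel.

Put $u=\varphi_x$, $v=\varphi_y$ and $b=d\varphi\circ j$, so that
$b(\partial_x)=v$ and $b(\partial_y)=-u$. The curvature of $B_\varphi$ is
$\varphi^*F+d_{\varphi^*A}b+\frac12[b\wedge b]$. Its value on
$(\partial_x,\partial_y)$ is
\[
F(u,v)-\nabla_xu-\nabla_yv+[u,v]_\alpha .
\]
Since $T(u,u)=T(v,v)=0$, we may replace $\nabla$ by
$\nabla^0=\nabla^m+S$ in this expression. This gives (\ref{PDE}).
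\end{proof}

For a conformal immersion, the normal part of (\ref{PDE}) prescribes the
mean curvature. The tangential part is an additional first order
constraint. The main theorem determines when this constraint is void.

\section{The main theorem}\label{main-section}

\subsection{The statement and its consequences}

\begin{thm}\label{main}
Let $H$ be a Lie group of dimension $n\geq3$ and $P\to M$ a principal
$H$-bundle with a connection $A$ and an admissible form $\alpha$. Let $m$
be a pseudo-Riemannian metric on $M$ admitting space-like planes. The
following conditions are equivalent.
\begin{enumerate}
\item There is a mean curvature law $\cH$ such that a space-like conformal
immersion into $M$ has a holomorphic lift near each point if and only if
it is an $\cH$-immersion.
\item Every space-like isotropic vector of $T_P$ is tangent to an
isotropic holomorphic immersion of a disc.
\item There is a 1-form $\vartheta$ on $M$ such that
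\begin{equation}\label{B}
\nabla^0m=-2\vartheta\otimes m\qquad\text{and}\qquad
\Psi\text{ is totally skew}.
\end{equation}
\end{enumerate}
If they hold, the law is unique. For an oriented orthonormal basis $(u,v)$
of $\Pi$ it is given by
\begin{equation}\label{law}
\cH(\Pi)=\tfrac12\big(F(u,v)+[u,v]_\alpha\big)+(\vartheta^\sharp)^\perp,
\end{equation}
where $\perp$ denotes the projection on $\Pi^\perp$. Moreover:
\begin{enumerate}
\item[(a)] Space-like isotropic holomorphic immersions $Y\to P$ project to
$\cH$-immersions.
\item[(b)] For any $\cH$-immersion $\varphi:Y\to M$ the connection
$B_\varphi$ is flat. Its local parallel sections are the local holomorphic
lifts of $\varphi$, and these are space-like isotropic immersions. If $Y$
is connected and $B_\varphi$ has trivial holonomy, the global holomorphic
lifts form one $H$-orbit.
\end{enumerate}
\end{thm}

Condition (\ref{B}) is gauge invariant, since it involves only the objects
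induced by $(\alpha,A)$ on $T_M$. It depends only on the conformal class
of $m$. The next corollary describes what happens when one of the two
hypotheses of Theorem \ref{Tel} is kept. Let $N$ be the Nijenhuis tensor
of $J$.

\begin{cor}\label{Nij}
\begin{enumerate}
\item Let $m=g^\alpha_M$ with $g$ an $\Ad_H$-invariant form. Then
(\ref{B}) holds if and only if $T$ and $F$ are totally skew, and also if
and only if $\hat m(N(\cdot,\cdot),\cdot)$ is a 3-form on $P$. In this
case $\vartheta=0$.
\item Suppose that $J$ is integrable and (\ref{B}) holds. Then, on each
component of $P$, the map $\xi\mapsto g_\xi$ is the product of a positive
function and a fixed $\mathrm{ad}$-invariant form.
\end{enumerate}
\end{cor}

Theorem \ref{Tel} is the case $N=0$ of the first statement. The second
statement shows that, up to local conformal changes, new metrics can be
reached only by giving up integrability. When $\vartheta=0$ the
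correspondence extends to all maps:

\begin{cor}\label{Hopf}
Condition (\ref{B}) holds with $\vartheta=0$ if and only if $f^*\omega$ is
a holomorphic quadratic differential for every holomorphic map $f$ from a
Riemann surface to $P$. In this case an arbitrary smooth map
$\varphi:Y\to M$ has local holomorphic lifts if and only if
$\tau(\varphi)=2\Psi(\varphi_x,\varphi_y)$.
\end{cor}

\subsection{The proofs}

We begin with the algebraic step.

\begin{lem}\label{algebra}
Condition (\ref{B}) holds if and only if, for every orthonormal space-like
pair $(u,v)$, the vector
\[
R(u,v)=2\Psi(u,v)-S(u,u)-S(v,v)
\]
is orthogonal to $u$ and $v$. In this case $R(u,v)$ is twice the right
hand side of (\ref{law}).
\end{lem}

\begin{proof}
The first equation in (\ref{B}) says that $\nabla^0$ is a Weyl connection.
By the Koszul formula it is equivalent to
\[
S(u,v)=\vartheta(u)v+\vartheta(v)u-m(u,v)\vartheta^\sharp .
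\]
For an orthonormal space-like pair this gives
$S(u,u)+S(v,v)=-2(\vartheta^\sharp)^\perp$. If $\Psi$ is totally skew,
then $\Psi(u,v)$ is normal as well. This proves one implication and the
last claim.

Conversely, suppose that $R(u,v)$ is always normal, and work in a fixed
tangent space. Replacing $v$ by $-v$ shows that each of the vectors
$\Psi(u,v)$ and $S(u,u)+S(v,v)$ is orthogonal to $u$ and $v$.

Thus the polynomial $m(\Psi(w,w'),w)$ vanishes whenever $w,w'$ span a
space-like plane. Such pairs form a non-empty open set, so $\Psi$ is
totally skew.

Let $\mathcal Q$ be the set of non-zero null vectors in the complexified
tangent space. It is a complex manifold which spans this space, and it is
connected because $n\geq3$. The vectors $Z\in\mathcal Q$ with
$m(Z,\bar Z)>0$ are the positive multiples of the vectors $u-iv$, with
$(u,v)$ orthonormal and space-like. Since
$S(u-iv,u+iv)=S(u,u)+S(v,v)$, they satisfy $m(S(\bar Z,Z),Z)=0$. So the
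holomorphic function
\[
(W,Z)\mapsto m(S(W,Z),Z)
\]
on $\mathcal Q\times\mathcal Q$ vanishes on a non-empty open subset of
$\{W=\bar Z\}$. This submanifold is totally real of maximal dimension,
hence the function vanishes identically.

By linearity in $W$, for any real vector $w$ the quadratic form
$Z\mapsto m(S(w,Z),Z)$ vanishes on $\mathcal Q$. It therefore equals
$\vartheta(w)\,m(Z,Z)$ for a scalar $\vartheta(w)$. This scalar is real,
is linear in $w$, and depends smoothly on the base point. Finally
\[
(\nabla^0_wm)(u,u)=-2m(S(w,u),u)=-2\vartheta(w)m(u,u).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(3)$\Rightarrow$(1). By (\ref{tension}) and Lemma \ref{algebra}, a
space-like conformal immersion satisfies (\ref{PDE}) exactly when its mean
curvature is given by (\ref{law}). Proposition \ref{lifting} and Remark
\ref{conformal} now give (1), (a) and (b). The law is unique by Lemma
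\ref{existence}.

(1)$\Rightarrow$(2). Let $X\in T_\xi P$ be space-like and isotropic. By
(\ref{omega}) the vectors $u=\pi_*X$ and $v=\pi_*JX$ are orthogonal, and
$m(u,u)=m(v,v)>0$. Lemma \ref{existence}, followed by a linear change of
the coordinate $z$, gives an $\cH$-immersion with $\varphi_x(0)=u$ and
$\varphi_y(0)=v$. It has a holomorphic lift $f$ near $0$, and after a
right translation $f(0)=\xi$. By Remark \ref{conformal}, $f$ is an
isotropic immersion. The vectors $f_x(0)$ and $X$ define the same pair
$(u,v)$, so they are equal.

(2)$\Rightarrow$(3). An orthonormal space-like pair $(u,v)$ corresponds to
a space-like isotropic vector $X$. Choose an isotropic holomorphic
immersion $f$ with $f_x(0)=X$. Near $0$ the map $\varphi=\pi\circ f$ is a
space-like conformal immersion, and it satisfies (\ref{PDE}). Hence
$R(u,v)=\tau(\varphi)(0)$ is normal, and Lemma \ref{algebra} applies.
\end{proof}

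\begin{proof}[Proof of Corollary \ref{Nij}]
(1) Here $\nabla m=0$, so $(\nabla^0_wm)(u,u)=m(T(w,u),u)$. If this equals
$-2\vartheta(w)m(u,u)$ for all $u,w$, then taking $w=u$ gives
$\vartheta=0$. So the first condition in (\ref{B}) means that $T$ is
totally skew. The bracket $[\cdot,\cdot]_\alpha$ is totally skew, so the
second condition means that $F$ is totally skew.

For $a\in\hg$ let $V_a$ be the fundamental vector field and $X_a$ the
horizontal field with $\alpha(X_a)=a$. Then $JX_a=V_a$. Regarding $T$ and
$F$ as functions $P\to\Hom(\Lambda^2\hg,\hg)$, we have
\[
[V_a,V_b]=V_{[a,b]},\quad [V_a,X_b]=X_{[a,b]},\quad
[X_a,X_b]=-X_{T(a,b)}-V_{F(a,b)} .
\]
As in \cite{Ze}, this gives $N(V_a,V_b)=-X_{T(a,b)}-V_{F(a,b)-[a,b]}$.
Put $\nu=\hat m(N(\cdot,\cdot),\cdot)$. Since $N$ is anti-linear in both
arguments and $\hat m$ is $J$-invariant, $J$ can be moved from any
argument of $\nu$ to any other. As $T_P=V\oplus JV$, the tensor $\nu$ is a
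3-form if and only if
\[
\nu(V_a,V_b,V_c)=-g(F(a,b)-[a,b],c)\quad\text{and}\quad
\nu(V_a,V_b,JV_c)=g(T(a,b),c)
\]
are alternating in $a,b,c$. This proves (1).

(2) Now $\Psi=[\cdot,\cdot]_\alpha$, so every $g_\xi$ is
$\mathrm{ad}$-invariant. Hence the equivariant function $\xi\mapsto g_\xi$
has vanishing vertical derivative. Its horizontal derivative is given by
$\nabla m=-2\vartheta\otimes m$. Thus
$dg_\xi=-2\pi^*\vartheta\otimes g_\xi$, and the claim follows by
integrating along paths.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Hopf}]
Let $f$ be holomorphic, $\varphi=\pi\circ f$, $u=\varphi_x$ and
$v=\varphi_y$. We have $(\nabla^m_x+i\nabla^m_y)(u-iv)=\tau(\varphi)$.
Hence (\ref{omega}) and (\ref{PDE}) give
\[
(\partial_x+i\partial_y)\,\omega(f_x,f_x)=-2\,m(R(u,v),u-iv),
\]
where $R$ is defined as in Lemma \ref{algebra}, now for arbitrary $u,v$.
The right hand side vanishes if $S=0$ and $\Psi$ is totally skew.

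For the converse we use the theorem of Nijenhuis and Woolf \cite{NW}:
every tangent vector of an almost complex manifold is $f_x(0)$ for some
germ of holomorphic curve $f$. So $m(R(u,v),u)=0$ for all $u,v$. The terms
of degree 1 and 2 in $v$ show, respectively, that $\Psi$ is totally skew
and that $S=0$. The last assertion follows from Proposition
\ref{lifting}.
\end{proof}

\section{Simple Weierstrass representations on open Riemann surfaces}
\label{global}

\subsection{The monodromy theorem and its consequences}

Let $G$ be a connected complex Lie group of dimension $n\geq3$, with a
non-degenerate $\Ad_G$-invariant symmetric $\C$-bilinear form on $\g$.
Isotropy refers to the associated bi-invariant form on $G$. A holomorphic
curve $f$ in $G$, with connected domain, is \emph{flat} if $df\,f^{-1}$
takes values in a fixed complex line of $\g$. This is equivalent to the
same condition on $f^{-1}df$, since both say that $f$ is locally of the
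form $\exp(wX)f_0$ with $w$ a scalar function. For $\C^n$ and
$\SL(2,\C)$, flat isotropic curves project into planes and horospheres.

Let $Y$ be a connected open Riemann surface with universal cover
$(\tilde Y,\tilde y_0)\to(Y,y_0)$. Fix a homomorphism
$\sigma:\pi_1(Y)\to G$. Let $\cN_\sigma$ be the space of non-flat
isotropic holomorphic immersions $f:\tilde Y\to G$ such that
\begin{equation}\label{equiv}
f(\gamma y)=\sigma(\gamma)f(y)\rho(\gamma)^{-1}
\qquad(\gamma\in\pi_1(Y))
\end{equation}
for some homomorphism $\rho=\rho_f:\pi_1(Y)\to G$. We give $\cN_\sigma$
the compact-open topology, and $\Hom(\pi_1(Y),G)$ the topology of
pointwise convergence.

\begin{thm}\label{fibration}
\begin{enumerate}
\item The map $\cN_\sigma\to\Hom(\pi_1(Y),G)$, $f\mapsto\rho_f$, is a
surjective Serre fibration.
\item Let $\rho\in\Hom(\pi_1(Y),G)$ and let $K$ be a Runge domain with
$y_0$ in its interior. Let $O$ be the union of $K$ and a thin open collar,
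and let $\tilde K\subset\tilde O$ be the components of their preimages
containing $\tilde y_0$. Let $f:\tilde O\to G$ be a non-flat isotropic
holomorphic immersion satisfying (\ref{equiv}) for $\gamma\in\pi_1(K)$.
Then $f$ is a limit, uniformly on compact subsets of $\tilde K$, of
elements of $\cN_\sigma$ with monodromy $\rho$.
\end{enumerate}
\end{thm}

Now let $H\subset G$ be a real form, that is, a closed subgroup with
$\g=\hg\oplus i\hg$. Assume that the form on $\g$ extends a positive
definite form $g$ on $\hg$. Let $\Gamma\subset G$ be a discrete subgroup
acting freely and properly discontinuously on $G/H$. As explained in
\cite[section 5]{Te}, Theorem \ref{Tel} applies to
\[
P=\Gamma\backslash G\longrightarrow M=\Gamma\backslash G/H,
\]
with $J$ the usual complex structure. We call the corresponding conformal
immersions into $M$ \emph{Bryant immersions}.

A Bryant immersion $\varphi:Y\to M$ lifts to a map $\tilde Y\to G/H$,
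equivariant under some $\sigma:\pi_1(Y)\to\Gamma$. This map lifts in turn
to an isotropic holomorphic immersion $f:\tilde Y\to G$, unique up to the
right action of $H$. Hence (\ref{equiv}) holds with $\rho$ taking values
in $H$, and $\rho$ is the holonomy of $B_\varphi$. Conversely, any such
$f$ projects to a Bryant immersion, since it is automatically space-like.
We call $\varphi$ non-flat if $f$ is non-flat.

\begin{cor}\label{Oka}
Let $Y$ be a connected open Riemann surface.
\begin{enumerate}
\item A non-flat Bryant immersion $\varphi:Y\to M$ is homotopic, through
non-flat Bryant immersions, to one with a holomorphic lift $Y\to P$ if and
only if $\varphi$ has a continuous lift. This is always so when $H$ is
connected.
\item Every pair of homomorphisms $\sigma:\pi_1(Y)\to\Gamma$,
$\rho:\pi_1(Y)\to H$ comes from a non-flat Bryant immersion $Y\to M$.
\item A non-flat Bryant immersion defined near a Runge domain $K$ is a
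uniform limit on $K$ of Bryant immersions $Y\to M$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Necessity follows from the homotopy invariance of $\varphi^*P$. If
$\varphi^*P=\tilde Y\times_\rho H$ has a section, so does the covering
$\tilde Y\times_\rho(H/H^0)$, where $H^0$ is the identity component. Then
$\rho$ takes values in $H^0$. As $\pi_1(Y)$ is free, any such $\rho$ is
joined to the trivial homomorphism by a path in $\Hom(\pi_1(Y),H^0)$. Lift
this path to a path $f_t$ in $\cN_\sigma$ starting at $f$. The maps $f_t$
project to Bryant immersions, and $f_1$ descends to a map $Y\to P$.

Statement (2) is the surjectivity in Theorem \ref{fibration}. For (3),
extend $\sigma$ and $\rho$ from the free factor $\pi_1(K)$ to $\pi_1(Y)$,
with values in $\Gamma$ and $H$, and apply Theorem \ref{fibration} (2).
\end{proof}

\begin{rem}
Statement (1) fails for closed surfaces. Take $G=\C^3$, $H=i\R^3$ and
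$\Gamma=\mathbb Z^3$. The bundle $(\C^*)^3\to\R^3/\mathbb Z^3$ is trivial
and its base contains the closed Schwarz minimal surface, but its total
space contains no compact curve. We make no claim about the question,
discussed in \cite{Te}, of closed isotropic curves in compact quotients of
$\SL(2,\C)$.
\end{rem}

\subsection{Controlling the transport along an arc}

Let $\Ag\subset\g$ be the cone of non-zero isotropic vectors. Let
$\cC=\C^*\cdot\SO(\g)$, with Lie algebra $\cg$. The group $\cC$ is
connected, contains $\Ad(G)$, and acts transitively on $\Ag$. In
particular $\cg\,b=b^\perp$ for $b\in\Ag$. It acts irreducibly on $\g$, so
it spans $\End(\g)$ by Burnside's theorem.

Let $\g_\sigma$ and $\cg_\sigma$ be the flat bundles on $Y$ defined by
$\Ad\circ\sigma$. A \emph{null form} is a nowhere vanishing holomorphic
$\g_\sigma$-valued 1-form with isotropic values. It is \emph{non-flat} if
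its lift to $\tilde Y$ does not take values in a fixed line. An element
$f\in\cN_\sigma$ is equivalent to the data of a non-flat null form
$\beta=df\,f^{-1}$ and a point $f(\tilde y_0)\in G$. This equivalence is a
homeomorphism.

For a piecewise continuous map $b:[0,1]\to\g$ put $E(b)=U(1)$, where
$\dot UU^{-1}=b$ and $U(0)=e$. For a loop $\gamma$ at $y_0$, with lift
$\tilde\gamma$ starting at $\tilde y_0$, put
$E_\gamma(\beta)=E(\beta(\tilde\gamma'))$. This makes sense for any form
which is continuous along $\gamma$. For $f\in\cN_\sigma$ we have
\begin{equation}\label{period}
E_\gamma(\beta)=\sigma(\gamma)f(\tilde y_0)\rho_f(\gamma)^{-1}
f(\tilde y_0)^{-1}.
\end{equation}
So, once $f(\tilde y_0)$ is fixed, prescribing $\rho_f(\gamma)$ amounts to
prescribing $E_\gamma(\beta)$.

Below, a \emph{family} depends continuously on
$(p,t)\in[0,1]^d\times[0,1]$. We omit $p$ from the notation, and all
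approximations are uniform in $(p,t)$. If $k_t$ is a family in a Lie group
with $k_0=1$, then
\begin{equation}\label{factor}
k_t=\exp(\zeta^L_t)\cdots\exp(\zeta^1_t),\qquad
\zeta^l_t=\log\big(k_{lt/L}\,k_{(l-1)t/L}^{-1}\big),
\end{equation}
for $L$ large. The $\zeta^l_t$ are families which vanish at $t=0$. The
same holds if $k_t$ also depends continuously on a point of a compact
space.

\begin{lem}\label{IFT}
Let $W$ be a finite dimensional Hermitian space and $X$ a complex
manifold. Let $\Phi_t:W\to X$ be a family of holomorphic maps which are
submersive at $0$. Let $\Phi'_t$ be a family of holomorphic maps close
enough to $\Phi_t$ on the unit ball, and $x_t$ a family close enough to
$\Phi_t(0)$. Then $\Phi'_t(\zeta_t)=x_t$ for a family $\zeta_t\in W$ which
vanishes wherever $\Phi'_t(0)=x_t$. This family tends to $0$ as
$(\Phi'_t,x_t)$ tends to $(\Phi_t,\Phi_t(0))$.
\end{lem}

\begin{proof}
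Restrict the maps to $(\ker d_0\Phi_t)^\perp$, which depends continuously
on the parameters. By compactness and the Cauchy estimates, the inverse
function theorem applies to the restrictions of $\Phi'_t$ on balls of a
fixed, arbitrarily small, radius. The solution in such a ball is unique,
hence continuous.
\end{proof}

In the next two lemmas, the \emph{restriction} of a null form to a smooth
embedded arc means its value on the velocity of a fixed lift of the arc to
$\tilde Y$.

\begin{lem}\label{submersion}
Let $b:[0,1]\to\Ag$ be the restriction of a non-flat null form to an arc.
Consider the map $\zeta\mapsto E(e^\zeta b)$, defined on continuous maps
$\zeta:[0,1]\to\cg$ vanishing at the endpoints. Its differential at $0$ is
surjective.
\end{lem}

\begin{proof}
After left translation to $\g$, the differential is
\[
\zeta\longmapsto\int_0^1\Ad_{U(s)^{-1}}\big(\zeta(s)b(s)\big)\,ds .
\]
Its image is a linear subspace of $\g$, hence closed. Concentrating
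$\zeta$ near a point $s\in(0,1)$ shows that the image contains the
hyperplane
\[
\Ad_{U(s)^{-1}}\big(b(s)^\perp\big)=\big(U(s)^{-1}\dot U(s)\big)^\perp .
\]
Let $f$ integrate the null form. Up to a constant automorphism of $\g$,
$U^{-1}\dot U$ is the restriction of $f^{-1}df$ to the arc. If all these
hyperplanes were equal, $f$ would be flat by the identity principle. So
two of them differ, and they span $\g$.
\end{proof}

The following lemma is a group valued version of Gromov's one-dimensional
convex integration \cite{Gr}. Compare \cite[Lemma 3.1]{FL} for $\C^n$.

\begin{lem}\label{arc}
Let $b_t$ be the restrictions to an arc of a family of non-flat null
forms. Let $x_t\in G$ be a family with $x_0=E(b_0)$. There is a family of
continuous maps $k_t:[0,1]\to\cC$ such that $E(k_tb_t)=x_t$, and such that
$k_t(s)=1$ whenever $t=0$, $s\leq\frac13$ or $s=1$.
\end{lem}

\begin{proof}
\emph{Step 1: reduction to an approximate problem.} The map $E$ is the
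product of the transports over the three thirds of $[0,1]$. Apply Lemma
\ref{submersion} to the middle third. By compactness, a single finite
dimensional space of maps $\zeta$ gives surjectivity for all parameter
values. By Lemma \ref{IFT}, any sufficiently small change of the middle
transport, trivial at $t=0$, is then realised by a multiplier
$e^{\zeta_t}$ with $\zeta_0=0$. The size allowed for this change does not
depend on what is done on the last third.

It therefore suffices to reach a given target approximately, using the
last third. After reparametrising it and renaming the data, we must find
$k_t(s)$, equal to $1$ for $t=0$ and for $s\in\{0,1\}$, with $E(k_tb_t)$
arbitrarily close to $x_t$.

We will use the following continuity property. If the maps $b^\nu$ are
uniformly bounded and $\int_0^s(b^\nu-b)\to0$ uniformly in $s$, then
$E(b^\nu)\to E(b)$. Indeed, the solutions $U^\nu$ are uniformly Lipschitz
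for a right invariant metric, which is complete. So they subconverge
uniformly, and any limit solves the equation defined by $b$. Arguing with
convergent sequences of parameters, one sees that this property holds
uniformly in families.

\emph{Step 2: a solution with values in $\g$.} Let $U_0$ be the solution
associated with $b_0$. Factor $x_tx_0^{-1}$ as in (\ref{factor}), and put
\[
U_t(s)=\exp(s\zeta^L_t)\cdots\exp(s\zeta^1_t)\,U_0(s),\qquad
a_t=\dot U_tU_t^{-1}.
\]
Then $a_t$ is a family of continuous maps $[0,1]\to\g$ with $a_0=b_0$ and
$E(a_t)=x_t$.

\emph{Step 3: writing it as an average.} Choose $c_1,\dots,c_N\in\cC$
which span $\End(\g)$ over $\R$ and have sum $0$. For instance, multiply a
complex basis contained in $\cC$ by $\pm1$ and $\pm i$. The map
$\R^N\to\g$, $r\mapsto\sum r_lc_lb_t(s)$, is surjective. Let $r'$ be the
preimage of $a_t(s)-b_t(s)$ of least norm, and put $r_l=r'_l+|r'|$. The
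functions $r_l(t,s)$ are continuous, non-negative, vanish for $t=0$, and
satisfy
\[
a_t-b_t=\sum_l r_l\,c_l\,b_t .
\]
Fix paths from $1$ to $c_l$ in $\cC$. For $0<\kappa<1/N$, let $c_l(t)$ run
through the $l$-th path for $t\in[0,\kappa]$ and equal $c_l$ afterwards.
Put
\[
\bar a_t=(1-N\kappa)\,b_t+\sum_l(\kappa+r_l)\,c_l(t)\,b_t .
\]
For $t\geq\kappa$ we have $\bar a_t=a_t-N\kappa b_t$. For $t\leq\kappa$,
both $r_l$ and $a_t-b_t$ tend to $0$ with $\kappa$, while $c_l(t)$ stays
bounded. So $\bar a_t\to a_t$ uniformly as $\kappa\to0$. Fix $\kappa$ so
that $E(\bar a_t)$ is as close to $x_t$ as required.

\emph{Step 4: oscillation.} Divide $[0,1]$ into $\nu$ equal intervals. In
the interval with left endpoint $s'$, choose $N$ disjoint subintervals of
length $\kappa/\nu$. On the $l$-th of these put
\[
k_t=\big(1+r_l(t,s')/\kappa\big)\,c_l(t)\in\cC,
\]
and elsewhere put $k_t=1$. The maps $k_tb_t$ are bounded independently of
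$\nu$. By uniform continuity, $\int_0^s(k_tb_t-\bar a_t)\to0$ uniformly as
$\nu\to\infty$. Hence $E(k_tb_t)\to E(\bar a_t)$. Fix a large $\nu$.

The map $k_t(s)$ is a step function of $s$ for a fixed partition. It is
continuous in the parameters, and $k_0=1$. Let $\chi:[0,1]\to[0,1]$ be
continuous, equal to $0$ at all partition points (including $0$ and $1$),
and equal to $1$ outside a set of small measure. Then $k_{t\chi(s)}(s)$ is
continuous and has the required boundary values. It obeys the same bound
as $k_t(s)$, and differs from it only on that small set. So the transport
changes as little as we wish.
\end{proof}

\subsection{The proof of the monodromy theorem}

\begin{prop}\label{step}
Let $K\Subset K'$ be consecutive terms of an exhaustion as in (R4), with
$y_0$ in the interior of $K$. Let $\rho_t\in\Hom(\pi_1(Y),G)$ and
$f_t\in\cN_\sigma$ be families such that $\rho_{f_0}=\rho_0$, and
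$\rho_{f_t}=\rho_t$ on $\pi_1(K)$. Then there is a family
$f'_t\in\cN_\sigma$ with
\[
f'_0=f_0,\qquad f'_t(\tilde y_0)=f_t(\tilde y_0),\qquad
\rho_{f'_t}=\rho_t\ \text{ on }\pi_1(K'),
\]
whose null forms $\beta'_t$ are arbitrarily close on $K$ to the null forms
$\beta_t$ of $f_t$.
\end{prop}

\begin{proof}
Choose smooth embedded loops $\gamma_1,\dots,\gamma_r$ in the interior of
$K$, meeting only at $y_0$, whose union is a deformation retract of $K$.
This union is Runge. Let $C$ be the arc given by (R4). If
$C\neq\emptyset$, add a loop $\gamma_0$ which runs once through $C$ and
otherwise stays in $K$. These loops freely generate $\pi_1(K')$. Let
$\mathbf E=(E_{\gamma_l})_l$, and let $\mathbf x_t$ be the value of
$\mathbf E$ which corresponds to $\rho_t$ under (\ref{period}).

Apply Lemma \ref{arc} on $C$ and extend the result by $1$ on $K$. If $C$
is empty, take $k_t=1$. We obtain a family $k_t$ of continuous sections
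over $K\cup C$ of the bundle of groups with fibre $\cC$, such that
\[
k_0=1,\qquad \mathbf E(k_t\beta_t)=\mathbf x_t .
\]

For a holomorphic section $\zeta$ of $\cg_\sigma$ on $Y$ put
$\Phi_t(\zeta)=\mathbf E(e^\zeta k_t\beta_t)$. We claim that $d_0\Phi_t$
is surjective. Its image is a linear subspace of a finite dimensional
space, hence closed. By (R2), every continuous section on
$\gamma_1\cup\dots\cup\gamma_r$ is a uniform limit of global holomorphic
sections. Applying Lemma \ref{submersion} to a subarc of each of these
loops, we see that the image projects onto the product of the factors
$1,\dots,r$. By (R2) again, every continuous section on $K\cup C$ which
vanishes outside the first third of $C$ is such a limit. On that third
$k_t=1$, so Lemma \ref{submersion} shows that the image contains the
factor $0$. This proves the claim. By compactness there is a finite
dimensional space $W$ of holomorphic sections on which $d_0\Phi_t$ is
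surjective for all parameter values.

Factor $k_t$ as in (\ref{factor}). The sections $\zeta^l_t$ are continuous
on $K\cup C$ and vanish on $K$. Using (R2) and a partition of unity in the
parameters, approximate them on $K\cup C$ by families of global
holomorphic sections. After subtracting the values at $t=0$, which are
small on $K\cup C$, we may assume that these families vanish at $t=0$. The
product of their exponentials is a holomorphic family $\tilde k_t$ on $Y$
which is close to $k_t$ on $K\cup C$ and satisfies $\tilde k_0=1$.

Apply Lemma \ref{IFT} on $W$ to
$\Phi'_t(\zeta)=\mathbf E(e^\zeta\tilde k_t\beta_t)$. It gives a small
family $\zeta_t\in W$ with $\zeta_0=0$ and
$\Phi'_t(\zeta_t)=\mathbf x_t$. The null forms
$\beta'_t=e^{\zeta_t}\tilde k_t\beta_t$ are close to $\beta_t$ on $K$, so
they are non-flat. Integrating them with initial values $f_t(\tilde y_0)$
gives the family $f'_t$.
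\end{proof}

\begin{proof}[Proof of Theorem \ref{fibration}]
We first prove the homotopy lifting property. Let $f_0\in\cN_\sigma$
depend continuously on $p\in[0,1]^d$, and let $\rho_t$ be a family with
$\rho_0=\rho_{f_0}$. Let $K_0$ be a Runge domain, with $y_0$ in its
interior, such that $\rho_t=\rho_0$ on $\pi_1(K_0)$. A disc always has
this property. Choose an exhaustion as in (R4).

Start with $f^0_t=f_0$ and apply Proposition \ref{step} repeatedly. We
obtain families $f^l_t$, with null forms $\beta^l_t$, such that
$f^l_0=f_0$, $f^l_t(\tilde y_0)=f_0(\tilde y_0)$ and
\[
\rho_{f^l_t}=\rho_t\ \text{ on }\pi_1(K_l),\qquad
|\beta^{l+1}_t-\beta^l_t|<\varepsilon_l\ \text{ on }K_l .
\]
The norm is taken with respect to fixed Hermitian metrics. We choose
$\varepsilon_l<\varepsilon_{l-1}/2$ so small that any form within
$2\varepsilon_l$ of some $\beta^l_t$ on $K_l$ is non-flat and has no zero
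on $K_l$. Then $\beta^l_t$ converges locally uniformly to a family of
non-flat null forms. The corresponding family $f_t\in\cN_\sigma$ starts at
$f_0$, and $\rho_{f_t}=\rho_t$ by (\ref{period}). This is the homotopy
lifting property. Moreover, the null form of $f_t$ is within
$2\varepsilon_0$ of that of $f_0$ on $K_0$, and $\varepsilon_0$ can be
taken arbitrarily small.

We now prove (2). Apply (R1) to $T_Y$ and to the $\SO(\g)$-bundle defined
by $\Ad\circ\sigma$. This identifies null forms with holomorphic maps into
the homogeneous space $\Ag$. By (R3), the form $\beta=df\,f^{-1}$ can be
approximated on $K$ by a null form $\beta'$ defined on $Y$. As in the
proof of Proposition \ref{step}, with no arc and no parameters, the map
$\zeta\mapsto\mathbf E(e^\zeta\beta)$ is submersive at $0$ on a finite
dimensional space of global sections. Lemma \ref{IFT} gives a small
$\zeta$ with $\mathbf E(e^\zeta\beta')=\mathbf E(\beta)$.

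Integrating $e^\zeta\beta'$ with initial value $f(\tilde y_0)$, we get
$f_0\in\cN_\sigma$ which approximates $f$ and satisfies $\rho_{f_0}=\rho$
on $\pi_1(K)$. The group $G$ is connected and $\pi_1(K)$ is a free factor
of the free group $\pi_1(Y)$. So there is a path from $\rho_{f_0}$ to
$\rho$ which is constant on $\pi_1(K)$. Lift it as above, with $K_0=K$.
The endpoint $f_1$ is the required approximation.

Finally, surjectivity follows from (2) with $K$ a disc. A non-flat
isotropic immersion of a disc is obtained by integrating $b(z)\,dz$, where
$b$ is any holomorphic map into $\Ag$ with non-constant direction.
\end{proof}

\section{Non-integrable examples}\label{examples}

\subsection{Killing frames and metric Lie groups}

Take $H=\R^n$ and $P=M\times\R^n$. An admissible form is a coframe
$(\alpha^1,\dots,\alpha^n)$ on $M$. A connection has the form
$\theta^k=dt^k+a^k$ with $a^k\in A^1(M)$. Put $X_k=(\alpha^k)^\sharp$.
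Since $\nabla\alpha^k=0$, we have
\[
(\nabla^m_u\alpha^k)(u)=\alpha^k(S(u,u)),\qquad
m(\Psi(u,v),X_k)=\tfrac12\,da^k(u,v).
\]
Therefore (\ref{B}) holds with $\vartheta=0$ exactly when the $X_k$ are
Killing fields and $da^k=2\iota_{X_k}\psi$ for a 3-form $\psi$. The law is
then $\psi(u,v,\cdot)^\sharp$.

\begin{cor}
\begin{enumerate}
\item The space-like conformal minimal immersions into $(M,m)$ are the
immersions of a Bryant type correspondence on $M\times\R^n$ if and only if
$M$ has a frame of Killing fields. This holds when $M$ is a Lie group and
$m$ is left invariant.
\item Let $M$ be a simply connected 3-dimensional Lie group with an
orientation and a left invariant Riemannian metric, and let $h\in\R$. The
conformal immersions of constant mean curvature $h$ into $M$ are the
immersions of a Bryant type correspondence on $M\times\R^3$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Reversing the orientation of $\Pi$ shows that the law (\ref{law})
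vanishes identically only when $\Psi=0$ and $\vartheta=0$. Then the $X_k$
are Killing fields. Conversely, given a Killing frame, take $a^k=0$. On a
Lie group, use the right invariant vector fields.

(2) Take a right invariant frame and $\psi=h\,\mathrm{vol}_m$. The forms
$\iota_{X_k}\psi$ are closed, since Killing fields are divergence free.
They are exact, since $M$ is diffeomorphic to $\R^3$ or $S^3$.
\end{proof}

Here the flatness of $B_\varphi$ is the classical conservation of flux
(see \cite{KKS} for $\R^3$), and the holonomy of $B_\varphi$ is the flux.

\subsection{Frame bundles of space forms}

Let $M$ be an oriented Riemannian 3-manifold of constant curvature $c$,
and let $P$ be its oriented orthonormal frame bundle. Identify
$\mathfrak{so}(3)$ with $(\R^3,\times)$. Let $\alpha_0$ be the soldering
form and $A_0$ the Levi-Civita connection, whose curvature is
$-\frac c2[\alpha_0\wedge\alpha_0]$. For real numbers $p$ and $q\neq0$ put
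$(\alpha,A)=(q\alpha_0,A_0+p\alpha_0)$. Then $\nabla^0=\nabla^m$ and
\[
[u,v]_\alpha=q\,u\times v,\qquad T(u,v)=2p\,u\times v,\qquad
F(u,v)=\frac{p^2-c}{q}\,u\times v .
\]
Theorem \ref{main} applies and gives the surfaces of constant mean
curvature $h$, where
\[
p^2+(q-h)^2=h^2+c .
\]
For $h^2+c>0$ the solutions $(p,q)$ form a circle, and each of its points
with $q\neq0$ gives a non-integrable structure. For $h^2+c=0$ and $c<0$
the circle shrinks to one point. There $J$ is integrable, and we recover
Bryant's theorem. The connections $B_\varphi$ belong to the classical
associated family of a CMC surface. A related correspondence, between CMC
surfaces in $\R^3$ and curves in the nearly K\"ahler $S^3\times S^3$, was
found in \cite{BDDV}.

\subsection{Lagrangian subgroups}

The following data are those of the Euclidean version \cite{Kl} of
Poisson--Lie duality \cite{KS}. Let $D$ be a Lie group whose Lie algebra
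$\dg$ has an $\Ad$-invariant form $\langle\cdot,\cdot\rangle$ of signature
$(n,n)$. Let $H\subset D$ be a closed subgroup with $\hg^\perp=\hg$. Let
$I$ be a self-adjoint endomorphism of $\dg$ with $I^2=-1$. No
compatibility between $I$ and the bracket is required. The symmetric form
\[
Q(a,b)=\langle a,Ib\rangle+i\langle a,b\rangle
\]
is non-degenerate and complex bilinear with respect to $I$.

Extend $I$ and $Q$ to $D$ by right translations. Let $P\subset D$ be the
open $H$-invariant set on which the fibres of $D\to D/H$ are totally real.
By Remark \ref{allJ}, the almost complex structure of $P$ comes from a
pair $(\alpha,A)$. The restriction of $Q$ to $V$ is real, non-degenerate
and $H$-invariant. It therefore defines a metric $m$ on $P/H$ for which
$\omega=Q$.

Let $f$ be a holomorphic curve in $P$ and put $a=f_xf^{-1}$. Then
$f_yf^{-1}=Ia$, and the Maurer--Cartan equation reads $a_y=Ia_x-[a,Ia]$.
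Hence
\[
(\partial_x+i\partial_y)\,Q(a,a)=2Q(a_x+Ia_y,a)=-2i\,Q([a,Ia],a)=0,
\]
because $[a,Ia]$ is orthogonal to both $a$ and $Ia$. By Corollary
\ref{Hopf}, the correspondence holds over every component of $P/H$ on
which $m$ admits space-like planes.

Let $G$ be a complex Lie group with real form $H$. The choice $D=G$,
$I=i$, $\langle\cdot,\cdot\rangle=\mathrm{Im}\,g^\C$ gives the
correspondence for real forms in \cite{Te}.

Now let $H$ be any Lie group of dimension at least 3. Take
$D=H\ltimes\hg^*$ with the duality pairing. Choose any inner product on
$\hg$, and put $Ia=a^\flat$ and $Ia^\flat=-a$ for $a\in\hg$. Then $P$
contains $H$, and $m$ is Riemannian on the component of $P/H$ containing
the base point. Thus $H$ is the structure group of a Bryant type
correspondence, even if $\hg$ has no invariant non-degenerate form.

\end{document}
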